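\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof for a nonlocal epidemic model]{A short proof of the spreading-vanishing dichotomy for a degenerate nonlocal epidemic model with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhao, Zhang, Li and Du proved global well-posedness, a spreading-vanishing dichotomy and sharp threshold criteria for an epidemic model with nonlocal diffusion and free boundaries. We give a short, self-contained proof of all three results under the original hypotheses. After a harmless truncation, the free boundary problem is one globally Lipschitz, cooperative ordinary differential equation in $L^1\times L^1\times\R^2$. This gives existence, uniqueness and comparison together. The long-time behaviour is then read off from a planar system: its solutions, multiplied by a principal eigenfunction, are lower solutions if the eigenfunction has maximum one and upper solutions if it has minimum one. No nonlinear stationary problem in space has to be solved.
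\end{abstract}

\maketitle

\section{Introduction}

Capasso and Paveri-Fontana \cite{CP} modelled a cholera outbreak by the system
\[
u'=-au+cv,\qquad v'=-bv+G(u),
\]
in which $u$ measures the infectious agents and $v$ the infective humans. Diffusion of the agents was added by Capasso and Maddalena \cite{CM}. Ahn, Baek and Lin \cite{ABL} let the infected region expand through Stefan conditions, in the manner of Du and Lin \cite{DL}. Using the nonlocal free boundary conditions of Cao, Du, Li and Li \cite{CDLL}, Zhao, Zhang, Li and Du \cite{ZZLD} then arrived at the problem
\begin{equation}\label{FB}
\begin{cases}
u_t=d\displaystyle\int_{g(t)}^{h(t)}J(x-y)u(t,y)dy-du-au+cv,&t>0,\ x\in(g(t),h(t)),\\
v_t=-bv+G(u),&t>0,\ x\in(g(t),h(t)),\\
u(t,x)=v(t,x)=0,&t>0,\ x\in\{g(t),h(t)\},\\
g'(t)=-\mu\displaystyle\int_{g(t)}^{h(t)}\int_{-\infty}^{g(t)}J(x-y)u(t,x)dydx,&t>0,\\
h'(t)=\mu\displaystyle\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)dydx,&t>0,\\
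-g(0)=h(0)=h_0,\ (u,v)(0,x)=(u_0,v_0)(x),&x\in[-h_0,h_0].
\end{cases}
\end{equation}
The constants $a,b,c,d,\mu,h_0$ are positive, and the hypotheses are those of \cite{ZZLD}:
\begin{enumerate}[leftmargin=3.2em]
\item[\textbf{(J):}] $J\in C(\R)\cap L^\infty(\R)$ is even and nonnegative, $J(0)>0$ and $\int_\R J=1$;
\item[\textbf{(G1):}] $G\in C^1([0,\infty))$, $G(0)=0$ and $G'>0$;
\item[\textbf{(G2):}] $G(z)/z$ is strictly decreasing, with a limit less than $ab/c$ as $z\to\infty$;
\end{enumerate}
\begin{equation}\label{initial}
u_0,v_0\in C([-h_0,h_0]),\quad u_0(\pm h_0)=v_0(\pm h_0)=0,\quad u_0,v_0>0\ \text{ in }(-h_0,h_0).
\end{equation}
A solution consists of $C^1$ functions $g<h$ and functions $u,v$, continuous on $\{t\ge0,\ g(t)\le x\le h(t)\}$, that satisfy \eqref{FB} pointwise. We require $u\ge0$, so that $G(u)$ is defined. Put
\[
R_0:=\frac{cG'(0)}{ab}.
\]
When $R_0>1$, let $K_1$ be the positive root of $G(z)=abz/c$, and let $K_2:=G(K_1)/b=aK_1/c$.

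We give a new proof of the following three theorems, which are the main results of \cite{ZZLD}.

\begin{theorem}[Global existence and uniqueness]\label{T1}
Under {\bf (J)}, {\bf (G1)}, {\bf (G2)} and \eqref{initial}, problem \eqref{FB} has exactly one solution, and it exists for all $t>0$. Moreover, $h'>0>g'$, and $u,v>0$ for $g(t)<x<h(t)$.
\end{theorem}

Write $g_\infty$ and $h_\infty$ for the limits of $g(t)$ and $h(t)$ as $t\to\infty$.

\begin{theorem}[Spreading-vanishing dichotomy]\label{T2}
The solution in Theorem \ref{T1} has one of the following two behaviours.
\begin{itemize}
\item[{\rm(i)}] {\rm Spreading:} $R_0>1$, $h_\infty=-g_\infty=\infty$, and $(u,v)(t,\cdot)\to(K_1,K_2)$ locally uniformly in $\R$ as $t\to\infty$.
\item[{\rm(ii)}] {\rm Vanishing:} $h_\infty-g_\infty<\infty$, and $\max_{g(t)\le x\le h(t)}(u+v)(t,x)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading-vanishing criteria]\label{T3}
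The alternative in Theorem \ref{T2} is decided as follows.
\begin{itemize}
\item[{\rm(i)}] For $R_0\le1$, vanishing occurs.
\item[{\rm(ii)}] For $R_0\ge1+d/a$, spreading occurs.
\item[{\rm(iii)}] For $1<R_0<1+d/a$, there is $l^*\in(0,\infty)$, depending only on $a,b,c,d,G'(0)$ and $J$, with the following properties. If $2h_0\ge l^*$, spreading occurs. If $2h_0<l^*$, there is $\mu^*\in(0,\infty)$ such that spreading occurs for $\mu>\mu^*$ and vanishing occurs for $0<\mu\le\mu^*$.
\end{itemize}
\end{theorem}

The length $l^*$ is the same as in \cite{ZZLD}; see Remark \ref{same}. The proof also gives the explicit upper bound \eqref{mubound} for $\mu^*$.

\begin{remark}\rm
In \cite{ZZLD}, Theorem \ref{T1} is proved by two nested contraction arguments in the supremum norm, with estimates on the times at which the fronts pass a given point. Uniqueness, continuation and comparison are treated separately. Theorems \ref{T2} and \ref{T3} rest on the existence, uniqueness, attractivity and large-domain limit of positive steady states on fixed intervals, drawn in part from \cite{BZ,CDLL}, and on a lemma of \cite{DWZ} for large $\mu$. The two-level existence scheme is retained in the recent accounts \cite{Du,CDLW}.

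None of these ingredients is used below. In place of the first group we have one Lipschitz equation in $L^1\times L^1\times\R^2$ (Lemma \ref{Lip}). In place of the steady state theory we have one computation (Lemma \ref{barrier}), which serves for both spreading and vanishing, including the critical length. The outside tools are textbook facts: the Picard--Lindel\"of theorem in a Banach space, Gronwall's inequality, the Rayleigh principle for compact self-adjoint operators, and order preservation for cooperative systems in the plane.
\end{remark}

\begin{remark}\rm
Several ideas come from earlier work. The closest precedent for Section 2 is the paper of Cort\'azar, Quir\'os and Wolanski \cite{CQW}, who found the density and the front together by an $L^1$ fixed point argument in a problem without reaction. Zero extensions and Gronwall's inequality are also used by Wang and Zhang \cite[Section 6]{WZ} for the dependence on $\mu$ in a scalar problem. Lemma \ref{CP} is an instance of the comparison theorem for quasimonotone equations \cite{V}, and Lemma \ref{eig} is known \cite[Proposition 3.4]{CDLL}; we include the short proofs. Lower solutions built from Dirichlet eigenfunctions, and their translates, are classical in KPP theory; see for example \cite{AW}. The mass identity \eqref{mass}, its use for $R_0\le1$, and the openness argument for $\mu^*$ are in \cite{ZZLD}. Using a mass identity to force spreading for large $\mu$ is an idea of Du and Lin \cite{DL} for local diffusion.
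\end{remark}

Section 2 contains the proof of Theorem \ref{T1} and the comparison principle. Theorems \ref{T2} and \ref{T3} are proved in Section 3.

\section{Global existence and uniqueness}

Functions given on an interval are always extended by zero to $\R$, and integrals without limits are over $\R$. We write
\[
I(t):=(g(t),h(t)),\qquad N(s):=\int_s^\infty J(z)dz.
\]
The function $N$ is continuous and nonincreasing, with $0\le N\le1$ and $N(0)=1/2$. By Fubini's theorem,
\begin{equation}\label{N}
\int|N(x+p)-N(x+q)|dx=|p-q|\qquad(p,q\in\R).
\end{equation}
Since $J$ is even, the equations for the fronts read
\begin{equation}\label{fronts}
-g'=\mu\int u(t,x)N(x-g)dx,\qquad h'=\mu\int u(t,x)N(h-x)dx.
\end{equation}

Call $A>0$ \emph{admissible} if
\[
u_0\le A,\qquad v_0\le aA/c,\qquad G(A)\le abA/c.
\]
By {\bf (G2)}, every large $A$ is admissible. Fix one, and put $\tilde u:=\min\{\max\{u,0\},A\}$. Let
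\[
E:=L^1(\R)\times L^1(\R)\times\R\times\R,
\]
with the sum norm and the componentwise order. We write its elements as $X=(u,v,-g,h)$, so that a larger $X$ has a larger interval $(g,h)$; this interval is empty if $g\ge h$. For $\mu\ge0$ define $F_\mu:E\to E$ by
\[
F_\mu(X):=\begin{pmatrix}
d\,\one_{(g,h)}\,J*\tilde u-(d+a)u+cv\\[1mm]
G(\tilde u)-bv\\[1mm]
\mu\int\tilde u(x)N(x-g)dx\\[1mm]
\mu\int\tilde u(x)N(h-x)dx
\end{pmatrix}.
\]
The value $\mu=0$ corresponds to fixed boundaries.

\begin{lemma}\label{Lip}
The map $F_\mu$ is globally Lipschitz on $E$, and $X\mapsto F_\mu(X)+kX$ preserves the order for $k:=d+a+b+\mu A$.
\end{lemma}

\begin{proof}
We vary one component of $X$ at a time. The maps $u\mapsto\tilde u$, $u\mapsto J*\tilde u$ and $u\mapsto G(\tilde u)$ are order preserving and Lipschitz from $L^1$ to $L^1$. Hence $F_\mu$ is Lipschitz in $u$ and $v$, uniformly in $g$ and $h$.

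The function $\one_{(g,h)}\in L^1$ is nondecreasing and $1$-Lipschitz in each of $-g$ and $h$, and it is multiplied by $J*\tilde u\in[0,A]$. By \eqref{N}, the last two components of $F_\mu$ are $\mu A$-Lipschitz in $-g$ and in $h$, respectively. This proves the first assertion.

Each component of $F_\mu$ is nondecreasing in the other three components of $X$. Adding $kX$ makes it nondecreasing in its own component as well.
\end{proof}

\begin{lemma}\label{CP}
Let $X,Y\in C^1([0,T];E)$ satisfy $X'\le F_\mu(X)$, $Y'\ge F_\mu(Y)$ and $X(0)\le Y(0)$. Then $X\le Y$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $\Phi:=F_\mu+k\,\mathrm{Id}$. Put $Z:=X-Y$, and let $Z^+$ be its componentwise positive part. Since $X\le Y+Z^+$,
\[
(e^{kt}Z)'\le e^{kt}[\Phi(X)-\Phi(Y)]\le e^{kt}[\Phi(Y+Z^+)-\Phi(Y)].
\]
The right side is nonnegative and has norm at most $Le^{kt}\|Z^+\|$. Integrating, and using $Z(0)\le0$, we get
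\[
e^{kt}\|Z^+(t)\|\le L\int_0^te^{ks}\|Z^+(s)\|ds.
\]
Gronwall's inequality gives $Z^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1:} A global solution in $E$.

By Lemma \ref{Lip} and the Picard--Lindel\"of theorem, the problem
\begin{equation}\label{ODE}
X'=F_\mu(X),\qquad X(0)=(u_0,v_0,h_0,h_0)
\end{equation}
has a unique solution $X=(u,v,-g,h)\in C^1([0,\infty);E)$. As $h'\ge0\ge g'$, the intervals $I(t)$ are nested. Put $\psi(t,\cdot):=d\,\one_{I(t)}\,J*\tilde u(t)$, so that $0\le\psi\le dA$. Then
\begin{equation}\label{Duh}
\begin{aligned}
u(t)&=e^{-(d+a)t}u_0+\int_0^te^{-(d+a)(t-s)}[\psi(s)+cv(s)]ds,\\
v(t)&=e^{-bt}v_0+\int_0^te^{-b(t-s)}G(\tilde u(s))ds.
\end{aligned}
\end{equation}
Because $A$ is admissible, the second formula and then the first give
\begin{equation}\label{bound}
0\le v\le aA/c,\qquad 0\le u\le A.
\end{equation}
Thus $\tilde u=u$, and \eqref{fronts} holds.

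\smallskip
\textbf{Step 2:} Pointwise values and positivity.

The function $J*u$ is continuous in $(t,x)$, since $J$ is bounded and continuous and $u\in C([0,\infty);L^1)$. For each $x$, the function $\psi(\cdot,x)$ is therefore bounded and has at most one jump. So the planar problem
\begin{equation}\label{point}
u_t=\psi(t,x)-(d+a)u+cv,\quad v_t=G(\tilde u)-bv,\quad (u,v)|_{t=0}=(u_0(x),v_0(x)),
\end{equation}
with $\psi$ regarded as given, has a unique absolutely continuous solution. By Fubini's theorem, a jointly measurable representative of $(u,v)$ solves \eqref{point} for almost every $x$. We may thus take the solutions of \eqref{point} as the values of $(u,v)$ for every $x$, and then \eqref{Duh} and \eqref{bound} hold everywhere. If $x\notin I(t)$, the data in \eqref{point} vanish up to time $t$, so $u(t,x)=v(t,x)=0$.

We claim that $J*u(t)>0$ on $\overline{I(t)}$ for all $t$. This holds at $t=0$ because $J(0)>0$. Suppose that it first fails at $t_1>0$. Each $x\in I(t_1)$ lies in $I(s)$ for $s<t_1$ close to $t_1$. For these $s$ we have $\psi(s,x)>0$, so $u(t_1,x)>0$ by \eqref{Duh}. But then $J(0)>0$ gives $J*u(t_1)>0$ on $\overline{I(t_1)}$, a contradiction.

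The claim and \eqref{Duh} show that $u>0$, and then $v>0$, in $I(t)$. As $N>0$ near $0$, \eqref{fronts} gives $h'>0>g'$.

\smallskip
\textbf{Step 3:} Continuity.

Fix $x$ and $T$. Gronwall's inequality for \eqref{point} bounds the supremum over $t\le T$ of $|u(t,y)-u(t,x)|+|v(t,y)-v(t,x)|$ by
\[
C_T\Big(|u_0(y)-u_0(x)|+|v_0(y)-v_0(x)|+\int_0^T|\psi(s,y)-\psi(s,x)|ds\Big).
\]
The fronts are strictly monotone, so $x\in\partial I(s)$ for at most one $s$. For every other $s$, $\psi(s,\cdot)$ is continuous at $x$. By dominated convergence the bound tends to zero as $y\to x$, and hence $u$ and $v$ are continuous on $[0,\infty)\times\R$. Since $\psi$ is continuous where $x\in I(t)$, \eqref{point} holds there classically. So $(u,v,g,h)$ solves \eqref{FB}.

\smallskip
\textbf{Step 4:} Uniqueness.

Take any solution of \eqref{FB} on $[0,T]$, and any admissible $A\ge\max u$. Since $u\ge0$, the intervals $I(t)$ are nested. For fixed $x$, the continuous functions $u(\cdot,x)$ and $v(\cdot,x)$ vanish until $x$ enters $I(t)$, and they obey \eqref{FB} afterwards. Hence the integrated form of \eqref{point} holds for every $x$. Together with \eqref{fronts}, this says that $(u,v,-g,h)\in C([0,T];E)$ solves the integrated form of \eqref{ODE}. Two solutions of \eqref{FB} thus solve \eqref{ODE} with a common $A$, and they coincide.
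\end{proof}

By uniqueness, \eqref{ODE} and \eqref{bound} hold for every admissible $A$. We may therefore enlarge $A$ whenever this is convenient.

\begin{corollary}\label{mono}
For fixed $t$ and $h_0$, the quantities $-g(t)$ and $h(t)$ are nondecreasing in $(\mu,u_0,v_0)$ and continuous in $\mu$.
\end{corollary}

\begin{proof}
Use a common $A$. Monotonicity follows from Lemma \ref{CP}, since $F_\mu\le F_\nu$ for $\mu\le\nu$. Continuity follows from Gronwall's inequality, since $\|F_\mu(X)-F_\nu(X)\|\le2|\mu-\nu|\,\|X\|$.
\end{proof}

\section{Long-time dynamical behaviour}

From now on $(u,v,g,h)$ is the solution of \eqref{FB}. We begin with two elementary facts, one about the kernel and one about the reaction terms.

\begin{lemma}\label{eig}
There is a continuous, strictly increasing function $\rho:(0,\infty)\to(0,1)$, with $\rho(0^+)=0$ and $\rho(\infty)=1$, such that every compact interval $Q$ of length $l$ carries a positive function $\phi\in C(Q)$ with
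\[
J*\phi=\rho(l)\phi\quad\text{on }Q.
\]
\end{lemma}

\begin{proof}
By translation we may take $Q=[0,l]$. Let $\rho(l)$ be the supremum of $\int\phi\,(J*\phi)$ over the unit sphere of $L^2(0,l)$. A constant test function and Young's inequality give
\[
0<\int J(z)\Big(1-\frac{|z|}{l}\Big)^+dz\le\rho(l)\le1,
\]
so $\rho(\infty)=1$. The operator is compact and self-adjoint on $L^2(0,l)$. Hence the supremum is attained, and every maximiser is an eigenfunction. Passing to $|\phi|$, we find a nonnegative maximiser.

Any nonnegative maximiser is continuous on $[0,l]$ by its equation. Its zero set is closed, and it is also relatively open because $J(0)>0$, so it is empty. In particular, the zero extension of $\phi$ to a longer interval is not a maximiser there, and $\rho$ is strictly increasing.

Finally, rescaling to $(0,1)$ turns the kernel into $lJ(l(x-y))$, which depends continuously on $l\in[0,\infty)$ in the supremum norm. So $\rho$ is continuous and $\rho(0^+)=0$.
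\end{proof}

We call $\phi$ an \emph{eigenfunction on $Q$}. Next, for $\sigma\ge a$ and $\alpha_0>0$, consider
\begin{equation}\label{planar}
\alpha'=-\sigma\alpha+c\beta,\qquad\beta'=-b\beta+G(\alpha),\qquad(\alpha,\beta)(0)=(\alpha_0,\sigma\alpha_0/c).
\end{equation}
By {\bf (G2)}, $cG(z)/(bz)$ decreases strictly from $aR_0$ to a limit below $a$. If $\sigma<aR_0$, let $\kappa(\sigma)>0$ be the point where it equals $\sigma$. Otherwise put $\kappa(\sigma):=0$. When $R_0>1$, the function $\kappa$ is continuous at $a$, and $\kappa(a)=K_1$.

\begin{lemma}\label{plane}
The solution of \eqref{planar} is nonnegative and bounded, and it converges to $P_\sigma:=(\kappa(\sigma),\sigma\kappa(\sigma)/c)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The system is cooperative, so it preserves the componentwise order \cite[Chapter 3]{S}. Its only nonnegative equilibria are $(0,0)$ and $P_\sigma$. The derivative $(\alpha',\beta')$ solves a linear cooperative system with initial value $(0,G(\alpha_0)-b\sigma\alpha_0/c)$, and the second entry has the sign of $\kappa(\sigma)-\alpha_0$.

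If $\alpha_0\le\kappa(\sigma)$, the solution is therefore nondecreasing and stays below $P_\sigma$. If $\alpha_0>\kappa(\sigma)$, it is nonincreasing and stays above $P_\sigma$. In either case it tends to an equilibrium between its initial value and $P_\sigma$, and the only such equilibrium is $P_\sigma$.
\end{proof}

The following lemma transfers this convergence to \eqref{FB}.

\begin{lemma}\label{barrier}
Let $Q=[p,q]$, let $\phi\in C(Q)$ be positive, and let $0<r\le1$. Let $(\alpha,\beta)$ solve \eqref{planar} with $\sigma=a+d(1-r)$, and let $T\ge0$.
\begin{itemize}
\item[{\rm(i)}] Suppose that $J*\phi\ge r\phi$ and $\phi\le1$ on $Q$, and that $Q\subset I(T)$. If
\[
(u,v)(T+t,\cdot)\ge(\alpha(t),\beta(t))\phi\quad\text{on }Q
\]
holds for $t=0$, then it holds for all $t\ge0$.
\item[{\rm(ii)}] Suppose that $J*\phi\le r\phi$ and $\phi\ge1$ on $Q$, and that $I(T)\subset Q$. If $\alpha_0$ is admissible, then
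\[
(u,v)(t,\cdot)\le(\alpha(t),\beta(t))\phi\quad\text{on }Q\text{ for }0\le t\le T.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take an admissible $A\ge\sup\alpha\phi$. We compare $X:=(\alpha\phi,\beta\phi,-p,q)$ with $Y:=(u,v,-p,q)$, using the vector field $F_0$. Substitution gives
\begin{align*}
X'-F_0(X)&=\big(d\alpha\,\one_Q\,(r\phi-J*\phi),\ G(\alpha)\phi-G(\alpha\phi),\ 0,\ 0\big),\\
Y'-F_0(Y)&=\big(d\,(\one_{I(t)}-\one_Q)\,J*u,\ 0,\ 0,\ 0\big).
\end{align*}
Since $G(z)/z$ is decreasing, $G(\alpha)\phi-G(\alpha\phi)$ is nonpositive where $\phi\le1$ and nonnegative where $\phi\ge1$.

In case (i), therefore, $X'\le F_0(X)$, and $Y'\ge F_0(Y)$ from time $T$ on. In case (ii) both inequalities are reversed on $[0,T]$, and $Y(0)\le X(0)$ because $\alpha_0$ is admissible and $\sigma\ge a$. Lemma \ref{CP} gives the assertions almost everywhere on $Q$, and continuity gives them everywhere.
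\end{proof}

Put $\sigma_l:=a+d(1-\rho(l))$. By Lemma \ref{eig}, $\sigma_l$ decreases continuously and strictly from $a+d$ to $a$ as $l$ runs through $(0,\infty)$. Define
\begin{equation}\label{lstar}
l^*:=\begin{cases}
\infty&\text{if }R_0\le1,\\
\text{the root $l$ of }\sigma_l=aR_0&\text{if }1<R_0<1+d/a,\\
0&\text{if }R_0\ge1+d/a.
\end{cases}
\end{equation}
In all three cases, $\kappa(\sigma_l)>0$ if and only if $l>l^*$.

\begin{remark}\label{same}\rm
The number $aR_0-\sigma_l$ is the eigenvalue of $\mathcal L\phi:=d\,J*\phi-d\phi+a(R_0-1)\phi$ on $[0,l]$ that belongs to the positive eigenfunction $\phi$. If $\mathcal Lw\le\lambda w$ for some positive continuous $w$, integration against $\phi$ gives $\lambda\ge aR_0-\sigma_l$. So $aR_0-\sigma_l$ is the generalised principal eigenvalue used in \cite{ZZLD}, and the two definitions of $l^*$ agree.
\end{remark}

\begin{lemma}\label{spread}
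If $h(t_0)-g(t_0)>l^*$ for some $t_0$, then spreading occurs.
\end{lemma}

\begin{proof}
Here $l^*<\infty$, so $R_0>1$.

\smallskip
\textbf{Step 1:} A lower bound.

Let $l>l^*$, and let $S$ be a compact subinterval of some $I(T)$. Since $u(T,\cdot)$ and $v(T,\cdot)$ have positive minima on $S$, we can choose $\alpha_0>0$ with $(\alpha_0,\sigma_l\alpha_0/c)\le(u,v)(T,\cdot)$ on $S$. Let $(\alpha,\beta)$ solve \eqref{planar} with $\sigma=\sigma_l$. For every interval $Q\subset S$ of length $l$ and every eigenfunction $\phi$ on $Q$ with $\max\phi=1$, Lemma \ref{barrier}(i) gives
\begin{equation}\label{lower}
(u,v)(T+t,\cdot)\ge(\alpha(t),\beta(t))\phi\quad\text{on }Q\text{ for }t\ge0.
\end{equation}
The pair $(\alpha,\beta)$ does not depend on $Q$, and it tends to $P_{\sigma_l}$, whose entries are positive.

\smallskip
\textbf{Step 2:} Both fronts go to infinity.

Suppose that $h_\infty<\infty$. Fix $l\in(l^*,h(t_0)-g(t_0))$ and $\delta>0$ with $N(\delta)>0$. For large $T$, $I(T)$ contains an interval $Q=[q-l,q]$ with $q>h_\infty-\delta$. By \eqref{fronts} and \eqref{lower} with $S=Q$,
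\[
\liminf_{t\to\infty}h'(t)\ge\mu\kappa(\sigma_l)\int_Q\phi(x)N(h_\infty-x)dx>0,
\]
which is impossible. So $h_\infty=\infty$, and by reflection $g_\infty=-\infty$.

\smallskip
\textbf{Step 3:} Convergence.

Given $R>0$ and $l>l^*$, choose $T$ with $S:=[-R-l,R+l]\subset I(T)$. For each $x\in[-R,R]$, translate an eigenfunction of an interval of length $l$ so that it attains its maximum $1$ at $x$. The translated interval lies in $S$, so \eqref{lower} gives
\[
(u,v)(T+t,x)\ge(\alpha(t),\beta(t))\quad\text{for }|x|\le R,\ t\ge0.
\]
The right side tends to $P_{\sigma_l}$ as $t\to\infty$, and $P_{\sigma_l}\to(K_1,K_2)$ as $l\to\infty$. Hence
\[
\liminf_{t\to\infty}\min_{|x|\le R}u(t,x)\ge K_1,\qquad\liminf_{t\to\infty}\min_{|x|\le R}v(t,x)\ge K_2.
\]

For the upper bound, let $(\bar\alpha,\bar\beta)$ solve \eqref{planar} with $\sigma=a$ and an admissible $\alpha_0$. For any $T$, Lemma \ref{barrier}(ii) applies with $Q=\overline{I(T)}$, $\phi=\one_Q$ and $r=1$. It gives $(u,v)(T,\cdot)\le(\bar\alpha(T),\bar\beta(T))$, and the right side tends to $(K_1,K_2)$ as $T\to\infty$.
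\end{proof}

The last two lemmas use the balance of mass. Put
\[
M(t):=\int\Big(u+\frac cbv\Big)dx,\qquad f(z):=\frac cbG(z)-az.
\]
By Fubini's theorem and \eqref{fronts},
\[
\int_{I(t)}J*u=\int u(t,y)\,[1-N(h-y)-N(y-g)]dy=\int u-\frac{h'-g'}{\mu}.
\]
Integrating the first two components of \eqref{ODE} over $\R$, we therefore obtain
\begin{equation}\label{mass}
\frac{\mathrm d}{\mathrm dt}\Big[M+\frac d\mu(h-g)\Big]=\int f(u)dx.
\end{equation}

\begin{lemma}\label{vanish}
If $h(t)-g(t)\le l^*$ for all $t$, then vanishing occurs.
\end{lemma}

\begin{proof}
Let $l:=h_\infty-g_\infty\le l^*$. If $l^*=\infty$, then $f(z)\le a(R_0-1)z\le0$ for $z\ge0$, and \eqref{mass} shows that $h-g$ is bounded. So $l$ is finite in every case, and $\kappa(\sigma_l)=0$.

Let $\phi$ be an eigenfunction on $Q=[g_\infty,h_\infty]$ with $\min\phi=1$. Lemma \ref{barrier}(ii), with $r=\rho(l)$, gives $(u,v)(t,\cdot)\le(\alpha(t),\beta(t))\phi$ for all $t$. By Lemma \ref{plane}, $(\alpha,\beta)\to(0,0)$.
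\end{proof}

\begin{lemma}\label{mu}
Suppose that $2h_0<l^*<\infty$. Then the set of $\mu>0$ for which spreading occurs is an interval $(\mu^*,\infty)$, and
\begin{equation}\label{mubound}
0<\mu^*\le\frac{d\,(l^*-2h_0)}{M_0},\qquad M_0:=\int\Big(\min\{u_0,K_1\}+\frac cb\min\{v_0,K_2\}\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{spread} and \ref{vanish}, the set in question is
\[
\Sigma:=\{\mu>0:\ h(t)-g(t)>l^*\text{ for some }t\}.
\]
By Corollary \ref{mono}, $\Sigma$ is open, and with any number it contains all larger ones. It remains to treat small and large $\mu$.

\smallskip
\textbf{Step 1:} Small $\mu$.

Fix $l\in(2h_0,l^*)$ and put $\eta:=\sigma_l-aR_0>0$. Let $\phi$ be an eigenfunction on $Q=[-l/2,l/2]$ with $\min\phi=1$, and let $m(t):=\int\phi\,(u+\frac cbv)dx$. As long as $I(t)\subset Q$, the evenness of $J$ gives $\int\phi\,(J*u)=\rho(l)\int\phi u$. Since $G(u)\le G'(0)u$, it follows that
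\[
m'\le\big(d\rho(l)-d-a+aR_0\big)\int\phi u\le-\eta\int u.
\]
By \eqref{fronts}, both $h'$ and $-g'$ are at most $\mu\int u\le-\mu m'/\eta$. Thus $h$ and $-g$ are at most $h_0+\mu m(0)/\eta$ during this time. If $\mu<\eta(l/2-h_0)/m(0)$, the fronts can never reach $\pm l/2$, and so $\mu\notin\Sigma$.

\smallskip
\textbf{Step 2:} Large $\mu$.

Let $\mu\notin\Sigma$, and replace the initial functions by $\min\{u_0,K_1\}$ and $\min\{v_0,K_2\}$, which still satisfy \eqref{initial}. By Corollary \ref{mono}, the new solution also has $h-g\le l^*$. By Lemma \ref{vanish}, its mass $M(t)$ tends to $0$. For the new data $A=K_1$ is admissible, so $0\le u\le K_1$ and $f(u)\ge0$. Hence \eqref{mass} gives
\[
M_0+\frac d\mu\,2h_0\le\lim_{t\to\infty}\Big[M+\frac d\mu(h-g)\Big]\le\frac d\mu\,l^*,
\]
that is, $\mu\le d(l^*-2h_0)/M_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Either $h-g$ exceeds $l^*$ at some time or it never does. Lemmas \ref{spread} and \ref{vanish} thus give Theorem \ref{T2}. Parts (i) and (ii) of Theorem \ref{T3} are the cases $l^*=\infty$ and $l^*=0$ of \eqref{lstar}. In part (iii), if $2h_0\ge l^*$, then $h'>0>g'$ gives $h(t)-g(t)>l^*$ for $t>0$, and spreading occurs. If $2h_0<l^*$, the assertion is Lemma \ref{mu}.
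\end{proof}

\end{document}
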